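# Binary Goldbach problems with no exceptional integers, for almost every slope and exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $\alpha>0$ outside a set of Hausdorff dimension at most $23/24$, we prove that every sufficiently large integer equals $p+\lfloor\alpha q\rfloor$ with $p,q$ prime, with the expected asymptotic formula. For almost every $c\in(1,701/700)$, we prove that every sufficiently large integer equals $\lfloor p^c\rfloor+\lfloor q^c\rfloor$, and that two primes suffice in Piatetski-Shapiro's Diophantine inequality. Earlier results on these problems either allowed an exceptional set of targets or did not have both variables prime.

## 1. Introduction

Throughout, $p$ and $q$ denote primes.

Banks, Güloğlu and Nevans [BGN] studied sums of primes from a Beatty sequence $\mathcal B_{\alpha,\beta}=\{\lfloor\alpha m+\beta\rfloor\}$. Kumchev [K1] answered their question about primes from different Beatty sequences. With three or more primes these papers represent *every* large admissible integer, but with two primes only *almost every* one. This gap is the basic limitation of the circle method in binary problems.

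For the equation $N=p+q$ of [BGN], closing the gap would prove Goldbach's conjecture for large $N$, and we do not do that. We close it, for almost all values of the parameter, in two classical analogues of the binary Goldbach problem.

### Previous results

The first problem is the inequality $|p+\alpha q-x|<\eta$, together with the closely related Beatty equation $N=p+\lfloor\alpha q+\beta\rfloor$.

- For algebraic irrational $\alpha$, Brüdern, Cook and Perelli [BCP] showed that at most $O(X^{2/3+\varepsilon})$ well-spaced targets $x\le X$ are missed. See also [BKW].
- For every irrational $\alpha$, Parsell and Wooley [PW] showed that the missed $x\le X$ have measure $o(X)$.
- The metric theorems of Harman [Ha] and Li and Pan [LP] concern the indefinite form $p-\alpha q$ and one fixed target.

The second problem is due to Piatetski-Shapiro [PS]. For non-integral $c>1$, let $H(c)$ be the least $s$ such that, for each $\eta>0$, the inequality $|p_1^c+\dots+p_s^c-x|<\eta$ is soluble in primes for all large $x$. Trivially $H(c)\ge2$.

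- Piatetski-Shapiro proved $H(c)\le5$ for $c<3/2$. Tolev [T] proved $H(c)\le3$ for $c<15/14$, and Baker [B] extended this to $c<6/5$.
- With two primes, almost all $x$ are covered. This is due to Laporta [La], and Baker [B] obtained the range $c<39/29$, $c\ne4/3$.
- For $c<16/15$, Kumchev [K2] wrote every large $N$ as $\lfloor p^c\rfloor+\lfloor m^c\rfloor$ with $m$ an integer. For $c<29/28$, Petrov and Tolev [PT] obtained $m$ with at most $\lfloor52/(29-28c)\rfloor+1$ prime factors. They conjectured that two prime factors suffice for $c$ near $1$.
- Guo, Guo and Lu [GGL] solved the different equation $N=\lfloor p^c\rfloor+q$ for all large $N$ when $0<c<13/15$. They also have a result for almost all $c$ in a range depending on $N$.

To my knowledge, it was not known that there is any $\alpha>0$ for which the gaps between the numbers $p+\alpha q$ tend to zero, or any $c>1$ with $H(c)=2$.

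### New results

Put
$$R_\alpha(x,\eta)=\sum_{x\le p+\alpha q<x+\eta}\log p\,\log q .$$

**Theorem 1.**

(i) *There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension at most $23/24$ such that, for every positive $\alpha\notin\mathcal E$ and every fixed $\eta>0$,*
$$R_\alpha(x,\eta)\sim \eta x/\alpha\qquad(x\to\infty).\tag{1}$$
*In particular, for such $\alpha$ and every real $\beta$, every sufficiently large integer is of the form $p+\lfloor\alpha q+\beta\rfloor$.*

(ii) *For almost every $\alpha>0$, (1) holds uniformly for $x^{-1/120}\le\eta\le1$.*

(iii) *Let $\alpha_0>1$ be irrational of finite type, as in [BGN]. Then (i) and (ii) remain true when both $p$ and $q$ are restricted to $\mathcal B_{\alpha_0,\beta_0}$. The main term is multiplied by $\alpha_0^{-2}$, and the exceptional sets depend on $\alpha_0$.*

The last assertion of (i) is the case $x=N-\beta$, $\eta=1$.

**Theorem 2.** *Let $\theta=701/700$. For almost every $c\in(1,\theta)$ the following hold.*

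(i) *For all sufficiently large real $x$ and all $\eta\in[x^{1-\theta/c},1]$,*
$$\#\{(p,q):|p^c+q^c-x|<\eta\}\gg \frac{\eta\, x^{2/c-1}}{(\log x)^2}.$$
*In particular, $H(c)=2$.*

(ii) *Every sufficiently large integer is of the form $\lfloor p^c\rfloor+\lfloor q^c\rfloor$.*

Thus, for almost every $c$ near $1$, the Petrov–Tolev conjecture holds with a prime in place of the almost prime. Both theorems are metric, and neither exhibits a specific $\alpha$ or $c$.

### Method

Averaging over the parameter does not by itself give these results. Even with square-root cancellation, a variance estimate bounds the measure of the parameters that fail for a given $N$ only by about $1/N$, which is not summable. We must control the supremum over targets *inside* the average over parameters.

For Theorem 1, suppose that many slopes $\alpha$ each have a line $p+\alpha q=x(\alpha)$ near which the count is wrong. We show that many of these lines pass close to one point (§2). This forces the primes to correlate with $|n-y|^{i\tau}$ for some large $y$, which they do not (§3). The first step is an analytic relative of Elekes's concurrency theorem for rich lines in grids [E]; see also [PRRW].

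For Theorem 2, the curves $p^c+q^c=x$ define a two-parameter family of maps whose compositions depend on four independent parameters. Together with decoupling, this gives a smoothing inequality for arbitrary functions (§5).

### Notation and quoted results

We write $e(z)=e^{2\pi iz}$ and $\widehat f(\xi)=\int f(z)e(-z\xi)\,dz$. The spectrum of $f$ is the support of $\widehat f$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Fix a smooth even $\phi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi(\xi)=\phi(\xi)-\phi(2\xi)$.

Besides Vaughan's identity [IK, Ch. 13], we use the following.

**(H)** (Huxley [Hu].) Uniformly for intervals $I\subset[0,X]$ with $|I|\ge X^{0.59}$, we have $\sum_{p\in I}\log p=(1+o(1))|I|$.

**(V)** (van der Corput; [IK, Ch. 8].) If $f$ is real and $|f''|\asymp\lambda$ on an interval $I$ of length $O(L)$, where $L\ge1$, then
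$$\sum_{n\in I}e(f(n))\ll L\lambda^{1/2}+\lambda^{-1/2},\qquad \int_I e(f(z))\,dz\ll\lambda^{-1/2}.$$

**(D)** (Bourgain, Demeter and Guth [BDG]; see also [GLYZ].) Let $P_k=k(k+1)$. Let $F_1,\dots,F_K$ be Schwartz functions on $\mathbb R^k$, where $F_i$ has spectrum within $O(K^{-k})$ of the arc $\{(s,\dots,s^k):(i-1)/K\le s\le i/K\}$. Then
$$\Big\|\sum_i F_i\Big\|_{P_k}\ll K^\varepsilon\Big(\sum_i\|F_i\|_{P_k}^2\Big)^{1/2}.$$

## 2. An inverse theorem on the affine group

The group of pairs $(a,b)$ with $a>0$ and law $(a,b)(a',b')=(aa',b+ab')$ acts unitarily on $\mathcal H=L^2((0,\infty),d\xi/\xi)$ by
$$\pi(a,b)F(\xi)=e(b\xi)F(a\xi).$$
Define
$$\mathcal M_u(F)=\sup_{\tau\in\mathbb R}\Big|\int_0^\infty F(\xi)e(u\xi)\xi^{i\tau}\frac{d\xi}{\xi}\Big|.$$

**Proposition 3.** *Let $F,G\in\mathcal H$ have norm at most $1$ and support in $[1/D,D]$, and put $W(a,b)=\langle\pi(a,b)F,G\rangle$. Let $E\subset[1/D,D]$ have measure $\mu>0$. Suppose that $b:E\to\mathbb R$ is measurable and $|W(a,b(a))|\ge\lambda>0$ on $E$. Then there are $u,v\in\mathbb R$ and $a_0\in E$ such that*
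$$|b(a_0)-ua_0-v|\le1,\qquad \min\big(\mathcal M_u(F),\mathcal M_v(\overline G)\big)^2\gg_D\lambda^{19}\mu^4 .$$

*Proof.* **Step 1: left and right quotients.** Put $g_a=(a,b(a))$ and
$$V_a=\pi(g_a)F\otimes\pi(g_a)^{-1}G\in\mathcal H\otimes\mathcal H.$$
Then $\langle V_a,G\otimes F\rangle=|W(g_a)|^2$, so $\|\int_EV_a\,da\|\ge\lambda^2\mu$. Write $\Phi(g)=\langle\pi(g)F,F\rangle$ and $\Psi(g)=\langle\pi(g)G,G\rangle$. Expanding the square of the norm gives
$$\lambda^4\mu^2\le\iint_{E^2}|\Phi(g_a^{-1}g_{a'})|\,|\Psi(g_{a'}g_a^{-1})|\,da\,da'.\tag{2}$$
With $t=a'/a$ we have $g_a^{-1}g_{a'}=(t,r)$ and $g_{a'}g_a^{-1}=(t,s)$, where
$$r=\frac{b(a')-b(a)}a,\qquad s=b(a')-tb(a).$$
Consequently
$$ar-s=(t-1)b(a).\tag{3}$$

**Step 2: concurrency.** Put
$$N_F(t)=\sum_{j\in\mathbb Z}\ \sup_{j\le r\le j+1}|\Phi(t,r)|^2,$$
and define $N_G$ in the same way from $\Psi$. By the Sobolev inequality and Plancherel's theorem,
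$$N_F(t)\ll\int\big(|\Phi|^2+|\partial_r\Phi|^2\big)\,dr\ll\int|F(t\xi)F(\xi)|^2\,d\xi .$$
Hence $\int N_F(t)\,dt\ll1$, and likewise $\int N_G(t)\,dt\ll1$.

Let $L=C\lambda^{-4}\mu^{-1}$, with $C$ large in terms of $D$. Call $t$ *good* if $N_G(t)\le L$ and $|t-1|\ge1/L$. The other $t$ have measure $O(1/L)$. They contribute $O(\mu/L)\le\lambda^4\mu^2/2$ to (2). By Cauchy–Schwarz,
$$\lambda^8\mu^2\ll\int_{t\text{ good}}\ \int_{a,\,ta\in E}|\Phi(t,r)|^2|\Psi(t,s)|^2\,da\,dt.\tag{4}$$

Put $\rho=\lambda/(4\pi D)$ and
$$m=\sup_{u,v}\big|\{a\in E:|b(a)-ua-v|\le\rho\}\big|.$$
Fix a good $t$ and integers $j,k$. If $r\in[j,j+1]$ and $s\in[k,k+1]$, then (3) gives
$$b(a)=\frac{aj-k}{t-1}+O(L).$$
This strip is covered by $O(L/\rho)$ parallel strips of half-width $\rho$. So the set of such $a$ has measure $O(Lm/\rho)$. The inner integral in (4) is therefore $O(N_F(t)N_G(t)Lm/\rho)$. It follows that $\lambda^8\mu^2\ll L^2m/\rho$, that is,
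$$m\gg\lambda^{17}\mu^4.$$

**Step 3: the Mellin transform.** Choose $u,v$ for which the set in the definition of $m$ has measure at least $m/2$, and let $a_0$ be any point of it. Since $|\partial_bW|\le2\pi D$, we have $|W(a,ua+v)|\ge\lambda/2$ on this set. Thus
$$\int_0^\infty|W(a,ua+v)|^2\frac{da}a\gg\lambda^{19}\mu^4.\tag{5}$$
The function $a\mapsto W(a,ua+v)$ is the multiplicative correlation of $F(\xi)e(u\xi)$ and $G(\xi)e(-v\xi)$. By Plancherel's theorem on the multiplicative group, the left side of (5) is at most $\mathcal M_u(F)^2\|G\|^2$, and also at most $\mathcal M_v(\overline G)^2\|F\|^2$. ∎

## 3. An exponential sum over primes

In this section $X^{-1}\le\Xi\le X^{1/100}$, and
$$T=\Xi X,\qquad B=1+\Xi,\qquad\Theta=BT^{-1/6},\qquad S(\xi)=\sum_{p\le X}(\log p)e(p\xi).$$
Note that $\Theta\ge X^{-1/6}$. All estimates are uniform in $\vartheta\in\mathbb R$.

**Lemma 4.** *Let $|y|\gg X$, $|\tau|\ge1$ and $Y=|\tau|/\Xi$. Let $I\subset[1,X]$ be an interval with $|z-y|\asymp Y$ for all $z\in I$. Then*
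$$\Big|\sum_{p\in I}(\log p)\,e(\vartheta p)\,|p-y|^{i\tau}\Big|^2\ll X^{1+\varepsilon}Y\Theta .$$

*Proof.* We have $Y\ge X^{-1/100}$, and the trivial bound suffices if $Y\le X^{1/2}$. Assume $Y>X^{1/2}$. Errors of size $O(X^{1/2})$ in the sum are then acceptable, so we may use von Mangoldt weights.

Put $H=\min(X,Y)$. Then $|I|\ll H$, and the hypothesis $|y|\gg X$ gives $|y|\asymp\max(X,Y)=XY/H$. Apply Vaughan's identity with both parameters equal to $X^{1/6}$.

*Type I sums.* After partial summation, we must sum over $d\le X^{1/3}$ the absolute value of an unweighted sum over $m$, with $dm$ in a subinterval of $I$. The phase has second derivative of size $\Xi d^2/Y$. By (V), the inner sum is
$$\ll H(\Xi/Y)^{1/2}+d^{-1}(Y/\Xi)^{1/2}.$$
The square of the total is $\ll X^{1+\varepsilon}Y(\Xi X^{-1/3}+T^{-1})$, which is acceptable.

*Type II sums.* These have the form
$$\Sigma=\sum_{\substack{M<m\le2M,\ N<n\le2N\\ mn\in I}}a_mb_n\,e(\vartheta mn)\,|mn-y|^{i\tau},$$
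with $a_m,b_n\ll X^\varepsilon$ and $MN\le X$. By symmetry we may assume $X^{1/6}\le N\le M$. Put
$$T_1=\min(T,X),\qquad Q_0=\max(T_1^{1/6},NT_1^{-2/3})\le N,\qquad Q=Q_0H/X.$$
Cut the range of $n$ into half-open blocks of length $Q$. The number of pairs consisting of an $m$ and a block that occur in $\Sigma$ is $\ll M+H/Q\ll X/Q_0$. Apply Cauchy–Schwarz over these pairs and expand the square.

For $n_1,n_2$ in one block, $m$ runs over an interval of length $O(H/N)$, and $H/N\ge1$. We have
$$\frac{\partial}{\partial n}\frac{\partial^2}{\partial m^2}\log|mn-y|=\frac{2ny}{(mn-y)^3}.$$
So if $h=|n_1-n_2|\ge1$, the second derivative in $m$ of the differenced phase has size
$$\frac{|\tau|hN|y|}{Y^3}\asymp\lambda_h:=\frac{ThN}{HY}.$$
By (V),
$$\begin{aligned}|\Sigma|^2&\ll \frac{X^{1+\varepsilon}}{Q_0}\Big(H+\sum_{1\le h\le Q}\big(H\lambda_h^{1/2}+N\lambda_h^{-1/2}\big)\Big)\\&\ll X^\varepsilon\Big(\frac{XH}{Q_0}+H^2\lambda_Q^{1/2}+HN\lambda_Q^{-1/2}\Big).\end{aligned}$$
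Here $\lambda_Q=TQ_0N/(XY)$. In the three terms use, respectively, $H\le Y$, $H^2\le X^{1/2}Y^{3/2}$ and $H\le(XY)^{1/2}$. This gives
$$\frac{|\Sigma|^2}{X^{1+\varepsilon}Y}\ll\frac1{Q_0}+\frac{(TQ_0N)^{1/2}}X+\Big(\frac N{TQ_0}\Big)^{1/2}.$$
The first and third terms are at most $T_1^{-1/6}$. Since $N\le X^{1/2}$ and $T\le BT_1$, the second is at most $B^{1/2}T_1^{-1/6}$. Finally, $B^{1/2}T_1^{-1/6}\le\Theta$. ∎

**Lemma 5.** *Let $w$ be smooth and supported in a fixed compact subset of $(0,\infty)$, with $w^{(j)}\ll_j1$. If $|y|\gg X$, then for all real $\tau$,*
$$\Big|\int S(\Xi\xi+\vartheta)\,e(-\Xi y\xi)\,w(\xi)\,\xi^{i\tau}\frac{d\xi}\xi\Big|^2\ll\frac{X^{1+\varepsilon}\Theta}{\Xi}.$$

*Proof.* The integral equals $\sum_{p\le X}(\log p)e(\vartheta p)J(\Xi(p-y))$, where
$$J(z)=\int w(\xi)e(z\xi)\xi^{i\tau}\frac{d\xi}\xi.$$
For a suitable constant $C$, integration by parts gives $J(z)\ll(1+|z|)^{-2}$ unless $|\tau|\ge1$ and $|\tau|/C\le|z|\le C|\tau|$. The terms covered by this bound contribute $O(B\Xi^{-1}\log X)$. This is acceptable because $B^2/T\ll\Theta$.

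In the remaining range, write
$$V(z)=|z|^{i\tau}J(z)=\int w(\xi/|z|)\,e(\xi\operatorname{sgn}z)\,\xi^{i\tau}\frac{d\xi}\xi.$$
By (V) applied to $J$, we have $V(z)\ll|\tau|^{-1/2}$. The function $zV'(z)$ is the same expression with $w(\xi)$ replaced by $-\xi w'(\xi)$, so it obeys the same bound. Apply partial summation and Lemma 4 on the at most two intervals involved. The square of their contribution is $\ll|\tau|^{-1}X^{1+\varepsilon}Y\Theta=X^{1+\varepsilon}\Theta/\Xi$. ∎

## 4. Proof of Theorem 1

Fix an integer $A\ge2$ and a number $0<\delta<1/114$. We construct a null set $\mathcal E_{A,\delta}\subset[1/A,A]$ of dimension at most $23/24+6\delta$. For all other $\alpha\in[1/A,A]$, (1) will hold uniformly for $x^{-0.98\delta}\le\eta\le1$.

Part (i) then follows with $\mathcal E=\bigcup_A\bigcap_\delta\mathcal E_{A,\delta}$, and part (ii) follows with $\delta=1/115$.

Let $X$ run through the powers of $2$, and let $x\in[X/(8A),X/(2A)]$. Fix a smooth $K\ge0$ supported in $[-1,1]$ with integral $1$. Put $\eta_0=X^{-0.99\delta}$ and
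$$\begin{aligned}R^*(\alpha,x)&=\sum_{p,q}\frac{\log p\log q}{\eta_0}K\Big(\frac{p+\alpha q-x}{\eta_0}\Big)\\&=\int_{\mathbb R} S(\xi)S(\alpha\xi)\widehat K(\eta_0\xi)e(-x\xi)\,d\xi .\end{aligned}$$
The second equality holds because all contributing primes are at most $X$.

It suffices to show that, for $\alpha\notin\mathcal E_{A,\delta}$,
$$R^*(\alpha,x)=x/\alpha+o(X)\quad\text{uniformly in }x.\tag{6}$$
Indeed, $R_\alpha(x,\eta)$ lies between the integrals of $R^*(\alpha,\cdot)$ over $[x+\eta_0,x+\eta-\eta_0]$ and over $[x-\eta_0,x+\eta+\eta_0]$. Moreover $\eta_0=o(\eta)$, and every large $x$ lies in $[X/(6A),X/(3A)]$ for some $X$.

Fix $0<\sigma\le1/4$ and put $\Xi_0=X^{\sigma-1}$. Insert into the integral the partition
$$1=\phi(\xi/\Xi_0)+\sum_{\Xi=2^j\Xi_0,\ j\ge1}\psi(\xi/\Xi).$$

**Low frequencies.** The first term contributes
$$\sum_{p,q\le X}\log p\,\log q\;L(p+\alpha q-x),$$
where $\widehat L(\xi)=\widehat K(\eta_0\xi)\phi(\xi/\Xi_0)$. We have $\int L=1$ and $L^{(j)}(z)\ll\Xi_0^{j+1}(1+\Xi_0|z|)^{-3}$. Applying (H) on intervals of length $\asymp X^{3/5}$ gives, uniformly in $y$,
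$$\sum_{p\le X}(\log p)L(p-y)=\int_0^XL(z-y)\,dz+o(1).$$
Take $y=x-\alpha q\le X/2$. The right side is bounded, and it equals $1_{y>0}+o(1)$ unless $|y|\le\Xi_0^{-1}\log X$. Summing over $q$ gives $x/\alpha+o(X)$.

**High frequencies.** The terms with $\Xi>X^\delta$ contribute $O(1)$, by the rapid decay of $\widehat K$. Each of the remaining $O(\log X)$ terms equals $2\operatorname{Re}I_\Xi(\alpha,x)$, where
$$I_\Xi(\alpha,x)=\Xi\int_0^\infty S(\Xi\xi)S(\alpha\Xi\xi)\,w(\xi)\,e(-\Xi x\xi)\frac{d\xi}\xi$$
and $w(\xi)=\xi\widehat K(\eta_0\Xi\xi)\psi(\xi)$ for $\xi>0$. The derivatives of $w$ are bounded uniformly in $X$ and $\Xi$. In the notation of §3, $T\ge X^\sigma$ and $B\ll T^\delta$.

Let $E=E(X,\Xi)$ be the set of $\alpha\in[1/A,A]$ with
$$\sup_x|I_\Xi(\alpha,x)|>X(\log X)^{-2},$$
and let $\mu$ be its measure. We claim that
$$\mu^4\ll T^{19\delta-1/6+\varepsilon}.\tag{7}$$

Assume $\mu>0$. Choose a witness $x(\alpha)$ measurably, for instance the first suitable rational in a fixed enumeration. Let $w_1$ be smooth, equal to $1$ on $[1/(2A),2A]$ and supported in $[1/(3A),3A]$. Put
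$$F(\xi)=Z^{-1}S(\Xi\xi)w_1(\xi),\qquad \overline{G(\xi)}=Z^{-1}S(\Xi\xi)w(\xi),\qquad Z^2=\frac{CBX\log X}\Xi .$$
Since $S$ has period $1$ and $\int_0^1|S|^2\ll X\log X$, both functions have norm at most $1$ if $C$ is large. Also
$$I_\Xi(\alpha,x)=\Xi Z^2\,W(\alpha,-\Xi x).$$

Apply Proposition 3 with $b(\alpha)=-\Xi x(\alpha)$ and $\lambda\asymp B^{-1}(\log X)^{-3}$. Write the resulting $u,v$ as $-\Xi y_1,-\Xi y_2$. For some $a_0\in E$,
$$|x(a_0)-a_0y_1-y_2|\le1/\Xi=o(X).$$
Since $x(a_0)\gg X$, at least one of $|y_1|,|y_2|$ is $\gg X$. Lemma 5, applied to that one, gives
$$\lambda^{19}\mu^4\ll Z^{-2}X^{1+\varepsilon}\Theta/\Xi\ll X^\varepsilon T^{-1/6}.$$
This proves (7).

**The exceptional set.** Define $E'(X,\Xi)\subset E(X,\Xi)$ by doubling the threshold. Let $\mathcal E_{A,\delta}$ be the set of $\alpha$ that lie in $E'(X,\Xi)$ for infinitely many pairs $(X,\Xi)$. Outside this set, (6) holds. Since $19\delta<1/6$ and $T\ge X^\sigma$, (7) and the Borel–Cantelli lemma show that the set is null.

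For the dimension, Cauchy–Schwarz and Parseval's identity give $\partial_\alpha I_\Xi\ll TBX\log X$. Put $r=T^{-1-\delta-\varepsilon}$. For large $X$, the $r$-neighbourhood of $E'$ in $[1/A,A]$ lies in $E$. Hence $E'$ is covered by $O(\mu/r)$ intervals of length $2r$.

Let $s=23/24+6\delta$, which we may assume is less than $1$. By (7),
$$\mu r^{s-1}\ll T^{-1/24+19\delta/4+(1-s)+\delta+\varepsilon}=T^{-\delta/4+\varepsilon}.$$
This is summable over $(X,\Xi)$, so $\dim\mathcal E_{A,\delta}\le s$. Parts (i) and (ii) follow.

**Beatty primes.** An integer $n\geq 1$ lies in $\mathcal B_{\alpha_0,\beta_0}$ exactly when $n/\alpha_0$ lies in a certain arc of $\mathbb R/\mathbb Z$ of length $1/\alpha_0$ [BGN, Lemma 2].

For integers $(k,l)\ne(0,0)$, insert the factor $e((kp+lq)/\alpha_0)$ into $R^*$. Lemma 5 is uniform in $\vartheta$, so the treatment of the high frequencies is unchanged. Add the resulting countably many exceptional sets to $\mathcal E_{A,\delta}$.

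Since $\alpha_0$ has finite type, Vinogradov's estimate gives
$$\sum_{p\le z}(\log p)e(kp/\alpha_0)\ll_kX^{1-2\sigma}\qquad(z\le X,\ k\ne0),$$
provided $\sigma$ is small in terms of $\alpha_0$. (See Lemma 4 and the proof of Lemma 7 in [BGN].) As $\int|L'|\ll X^{\sigma-1}$, partial summation in a twisted variable shows that the low frequencies now contribute $o(X)$.

By Weyl's criterion, the points $(p/\alpha_0,q/\alpha_0)$, weighted as in $R^*$, equidistribute in $(\mathbb R/\mathbb Z)^2$ along any sequence of pairs $(X,x)$ with $X\to\infty$. So (6) holds for the restricted sum with main term $x/(\alpha\alpha_0^2)$. This proves (iii). ∎

## 5. A smoothing inequality

### 5.1 Averages over polynomial curves

The next lemma is a form of the local smoothing estimate of Chen, Guo and Yang [CGY]. We derive it directly from (D), approximating a cone by cylinders in the manner of Pramanik and Seeger [PrS].

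**Lemma 6.** *Let $d\ge1$, $T\ge1$ and $\Gamma(s)=(1,s,\dots,s^d)$. Let $f$ and $h$ be bounded by $1$, and let $h$ have spectrum in $\{T/2\le|\xi|\le2T\}$. For $\mathbf a\in\mathbb R^{d+1}$ put*
$$\mathcal A(\mathbf a)=\int_0^1f(s)\,h(\mathbf a\cdot\Gamma(s))\,ds .$$
*Then*
$$\sum_Q\sup_Q|\mathcal A|^{P_d}\ll T^{1+\varepsilon},$$
*where $Q$ runs over the grid cubes of side $1/T$ that meet a fixed bounded set.*

*Proof.* Fix a Schwartz function $\chi$ with spectrum in the unit ball and $|\chi|\ge1$ on these cubes. The function $\chi\mathcal A$ has spectrum in a ball of radius $O(T)$. By the Plancherel–Pólya inequality, the sum is $\ll T^{d+1}\|\chi\mathcal A\|_{P_d}^{P_d}$. So we must show
$$\|\chi\mathcal A\|_{P_d}^{P_d}\ll T^{-d+\varepsilon}.\tag{8}$$

Let $L$ be a large fixed multiple of $d!$, and put $K=\lfloor T^{1/L}\rfloor$, so that $K^L\asymp T$. A smooth partition of unity splits $h$ into $O(K^d)$ uniformly bounded functions, each with spectrum in an interval $|\xi-\xi_0|\le TK^{-d}$ with $|\xi_0|\asymp T$. This costs a factor $T^{dP_d/L}$ in (8), which is harmless for large $L$. We may therefore assume that $h$ is one of these pieces.

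For an interval $J\subset[0,1]$, let $\mathcal A_J$ be the average of the integrand over $J$. Put
$$m_k(j)=\sup_{|J|=K^{-j}}\|\chi\mathcal A_J\|_{P_k}^{P_k}.$$
We claim that
$$m_k(j)\ll K^{\varepsilon-P_k/2}\,m_k(j+1)\qquad\text{if }1\le k\le d\text{ and }k(j+1)\le L.\tag{9}$$

Let $J=[s_0,s_0+K^{-j}]$, and cut it into $K$ equal parts $J'$, so that $\mathcal A_J=K^{-1}\sum\mathcal A_{J'}$. The spectrum of $\chi\mathcal A_{J'}$ lies within distance $1$ of
$$\{\xi\Gamma(s):s\in J',\ |\xi-\xi_0|\le TK^{-d}\}.$$
By the binomial theorem there is a surjective linear map $\Pi:\mathbb R^{d+1}\to\mathbb R^k$ with
$$\Pi\,\Gamma(s)=\xi_0^{-1}(z,z^2,\dots,z^k),\qquad z=K^j(s-s_0).$$
Its norm is $O(K^{jk}/T)=O(K^{-k})$. Also $\xi/\xi_0=1+O(K^{-d})$. Hence $\Pi$ maps the spectra of the functions $\chi\mathcal A_{J'}$ to within $O(K^{-k})$ of the successive arcs in (D).

Choose linear frequency coordinates whose first $k$ entries are given by $\Pi$. In the dual coordinates, apply (D) in the first $k$ variables with the others fixed. Integrating over the others and using Minkowski's inequality gives (9).

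The functions $\mathcal A_J$ are uniformly bounded, so $m_{k+1}(j)\ll m_k(j)$ and $m_1(L)\ll1$. Apply (9) with $k=d$ for $0\le j<L/d$. Then, for $k=d-1,\dots,1$ in turn, apply it for $L/(k+1)\le j<L/k$. Apart from $L\varepsilon$, the exponent of $K$ saved is
$$\frac Ld\cdot\frac{P_d}2+\sum_{k=1}^{d-1}\frac L{k(k+1)}\cdot\frac{P_k}2=Ld .$$
This proves (8). ∎

### 5.2 Compositions of two curves

In logarithmic coordinates, our curves $e^{cy}+e^{cu}=e^{cn}$ are the graphs of the involutions
$$\ell_{c,n}(y)=c^{-1}\log(e^{cn}-e^{cy}).$$
Fix $c_0\in[1,2]$ and a sufficiently small $r>0$. Call $(c,n)$ *admissible* if $|c-c_0|\le r$ and $|n|\le r$. Put
$$y_0=c_0^{-1}\log\tfrac13,\qquad u_0=c_0^{-1}\log\tfrac23,\qquad J=[y_0-r,y_0+r].$$
Let $J^*$ be an interval of length $O(r)$ about $u_0$ that contains $\ell_{c,n}(J)$ for all admissible $(c,n)$.

**Lemma 7.** *Let $\gamma=\ell_{c_2,n_2}\circ\ell_{c_1,n_1}$ and $\tilde\gamma=\ell_{\tilde c_2,\tilde n_2}\circ\ell_{\tilde c_1,\tilde n_1}$, with all parameters admissible. Let $u\in J^*$.*

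(a) *Suppose $(c_1,n_1)=(\tilde c_1,\tilde n_1)$ and $|\gamma^{(j)}(u)-\tilde\gamma^{(j)}(u)|\le\rho$ for $j=0,1$. Then $|c_2-\tilde c_2|\ll\rho$.*

(b) *Suppose $|\gamma^{(j)}(u)-\tilde\gamma^{(j)}(u)|\le\rho$ for $1\le j\le5$. Then $|c_1-c_2|\,|c_1-\tilde c_1|\ll\rho$.*

*Proof.* The implied constants in this proof do not depend on $r$. Put $y=\ell_{c_1,n_1}(u)$. Then
$$\log\gamma'=c_2(y-\gamma)+c_1(u-y).\tag{10}$$
Here $\gamma'=1+O(r)$, and $y-\gamma=-c_0^{-1}\log2+O(r)$ is bounded away from zero. Solving (10) for $c_2$ proves (a).

For (b), put
$$W=1+e^{c_1(u-y)},\qquad t=1-\gamma',\qquad\kappa=c_1-c_2.$$
Thus $W=3+O(r)$ and $t,\kappa=O(r)$. As functions of $u$, we have $y'=1-W$ and $W'=c_1W(W-1)$. Differentiating (10) gives
$$\gamma''/\gamma'=c_2t+\kappa W,\qquad t'=-(1-t)(c_2t+\kappa W).\tag{11}$$

Write $[f]=(c_0^{-i}f^{(i)}(u))_{0\le i\le3}\in\mathbb R^4$. Then $[W]=\mathbf w(c_1,W)$, where $\mathbf w(c,W)$ has entries $(c/c_0)^iw_i(W)$ and
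$$\begin{gathered}w_0=W,\qquad w_1=W^2-W,\qquad w_2=2W^3-3W^2+W,\\ w_3=6W^4-12W^3+7W^2-W.\end{gathered}$$
At $(c,W)=(c_0,3)$ we find
$$\mathbf w=(3,6,30,222),\qquad\partial_W\mathbf w=(1,5,37,365),\qquad c_0\partial_c\mathbf w=(0,6,60,666).$$

By (11), the entries of $[t]$ are polynomials in $t,\kappa,c_1,W$ that vanish when $t=\kappa=0$. Their linear parts in $(t,\kappa)$ are computed from the equation $t'=-c_1t-\kappa W$. This gives
$$[t]=t\,(1,-1,1,-1)+\frac\kappa{c_0}(0,-3,-3,-27)+O(r|t|+r|\kappa|).$$

By hypothesis, $[\gamma''/\gamma']$ and $[t]$ change by $O(\rho)$ when $\gamma$ is replaced by $\tilde\gamma$. Subtracting the two versions of the first identity in (11), we obtain
$$(c_2-\tilde c_2)[t]+(\kappa-\tilde\kappa)\,\mathbf w(\tilde c_1,\tilde W)+\kappa\big(\mathbf w(c_1,W)-\mathbf w(\tilde c_1,\tilde W)\big)=O(\rho).$$
Put
$$\mathbf z=\big(\kappa-\tilde\kappa,\ \ \kappa(W-\tilde W),\ \ t(c_1-\tilde c_1),\ \ \kappa(c_1-\tilde c_1)/c_0\big).$$
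Since $c_2-\tilde c_2=c_1-\tilde c_1-z_1$ and $[t]=O(r)$, the last relation becomes
$$\begin{aligned}&z_1(3,6,30,222)+z_2(1,5,37,365)\\&\qquad+z_3(1,-1,1,-1)+z_4(0,3,57,639)=O(\rho+r|\mathbf z|).\end{aligned}$$

These four vectors are linearly independent. Indeed, adding consecutive coordinates kills the third vector. It sends the other three to $9(1,4,28)$, $6(1,7,67)$ and $3(1,20,232)$, and
$$\det\begin{pmatrix}1&4&28\\1&7&67\\1&20&232\end{pmatrix}=-12 .$$
For small $r$ we conclude that $|\mathbf z|\ll\rho$. The bound for $z_4$ is (b). ∎

### 5.3 The inequality

From now on $r$ is fixed, and constants may depend on it.

**Proposition 8.** *Let $g\in L^2(\mathbb R)$ and $T\ge1$. Let $h$ be bounded, with spectrum in $\{T/2\le|\xi|\le2T\}$. Then*
$$\int_{c_0-r}^{c_0+r}\ \sup_{|n|\le r}\Big|\int_Jg(y)\,h(\ell_{c,n}(y))\,dy\Big|\,dc\ll T^{-1/440}\|g\|_2\|h\|_\infty .$$

*Proof.* Normalise both norms to $1$. Choose a measurable $n(c)$ attaining at least half the supremum, and write $\ell_c=\ell_{c,n(c)}$. Replace the absolute value by a unimodular factor depending on $c$, and apply Cauchy–Schwarz in $y$. The square of the left side is then $O(U)$, where
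$$U=\iint\Big|\int_Jh(\ell_{c_1}(y))\,\overline{h(\ell_{c_2}(y))}\,dy\Big|\,dc_1\,dc_2 .$$
With $\gamma=\ell_{c_2}\circ\ell_{c_1}$, the inner integral equals
$$\int_{\ell_{c_1}(J)}h(u)\,\overline{h(\gamma(u))}\,|\ell_{c_1}'(u)|\,du .$$

Let $\Delta=T^{-73/654}$, and consider the intervals $I=[u_I,u_I+\Delta]\subset J^*$ with $u_I\in\Delta\mathbb Z$. Discarding the two end pieces of $\ell_{c_1}(J)$, and replacing $|\ell_{c_1}'|$ by a constant on each $I$, costs $O(\Delta)$ in total.

On each $I$, replace $\gamma$ by its Taylor polynomial of degree $8$. Bernstein's inequality gives $\|h'\|_\infty\ll T$, so this costs $O(T\Delta^9)$ in total. Hence
$$U\ll\Delta+T\Delta^9+\max_I\iint|\mathcal A^I(\mathbf a(c_1,c_2))|\,dc_1\,dc_2,\tag{12}$$
where
$$\mathbf a(c_1,c_2)=\big(\Delta^j\gamma^{(j)}(u_I)/j!\big)_{0\le j\le8}.$$
Here $\mathcal A^I$ is the function of Lemma 6 with $d=8$, with $f(s)=h(u_I+\Delta s)$, and with $\overline h$ in place of $h$. It does not depend on $c_1$ or $c_2$.

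Fix $I$, and let $\mathfrak m$ be the image of the measure $|c_1-c_2|\,dc_1\,dc_2$ under $\mathbf a$. Its support lies in a fixed bounded set. We claim that every cube $Q$ of side $1/T$ satisfies
$$\mathfrak m(Q)\ll T^{-2+\varepsilon}\Delta^{-6}.\tag{13}$$

If two pairs map into $Q$, the corresponding values of $\gamma^{(j)}(u_I)$ differ by $O(T^{-1}\Delta^{-j})$. Fix one pair $(\tilde c_1,\tilde c_2)$ mapping into $Q$. By Lemma 7(b), every pair mapping into $Q$ satisfies
$$|c_1-c_2|\ll\min\Big(1,\frac{T^{-1}\Delta^{-5}}{|c_1-\tilde c_1|}\Big).$$
By Lemma 7(a), for each $c_1$ the possible $c_2$ lie in an interval of length $O(T^{-1}\Delta^{-1})$. Integrating first over $c_2$ and then over $c_1$ gives (13).

Since $P_8=72$, Lemma 6 and (13) give
$$\int|\mathcal A^I|^{72}\,d\mathfrak m\ll T^{-1+\varepsilon}\Delta^{-6}.$$
The function $|c_1-c_2|^{-1/71}$ is integrable. So Hölder's inequality and (12) yield
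$$U\ll\Delta+T\Delta^9+(T^{-1+\varepsilon}\Delta^{-6})^{1/72}\ll T^{-1/218+\varepsilon}\ll T^{-1/220}.\qquad∎$$

## 6. Proof of Theorem 2

By compactness, it suffices to treat those $c\in(1,\theta)$ with $|c-c_0|\le r$, where $c_0$ and $r$ are as in §5.

### Part (i)

Let $X$ run through the numbers $e^{kr}$, $k\in\mathbb N$. Put $\eta_0=X^{-\theta}/10$ and
$$\nu=\sum_{X/10<p\le X}\frac{\log p}p\,\delta_{\log(p/X)},\qquad g=\nu*\big(\eta_0^{-1}1_{[0,\eta_0]}\big).$$
The atoms of $\nu$ are $1/X$-separated and have mass $O(X^{-1}\log X)$. Their total mass is $O(1)$. Therefore
$$\|g\|_\infty\ll X^{\theta-1}\log X,\qquad\|g\|_2^2\ll X^{\theta-1}\log X .$$

Let $T_0=X^{3/8}$. Using the Fourier multipliers $\phi(\xi/T_0)$ and $\psi(\xi/T)$, write
$$g=g_0+\sum_{T=2^jT_0,\ j\ge1}g_T,$$
with convergence in $L^2$. We always have $\|g_T\|_\infty\ll\|g\|_\infty$. For $T\le X$, the separation of the atoms gives the better bound $\|g_T\|_\infty\ll\log X$.

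By (H), $\nu(I)=(1+o(1))|I|$ for intervals $I\subset(-\log10,0)$ of length $X^{-2/5}$. Since $X^{-2/5}=o(1/T_0)$, it follows that $g_0=1+o(1)$ uniformly on $J^*$. Also $\int_Jg=2r+o(1)$. Hence, uniformly for admissible $(c,n)$,
$$\int_Jg(y)\,g(\ell_{c,n}(y))\,dy=2r+o(1)+E_X(c,n),\tag{14}$$
where
$$E_X(c,n)=\sum_T\int_Jg(y)\,g_T(\ell_{c,n}(y))\,dy.$$

Recall that $\theta-1=1/700$. Proposition 8 gives
$$\int_{c_0-r}^{c_0+r}\sup_{|n|\le r}|E_X(c,n)|\,dc\ll X^{\frac1{1400}+\varepsilon}\Big(X^{-\frac3{3520}}+X^{\frac1{700}-\frac1{440}}\Big)\ll X^{-1/10000}.$$
This is summable over $X$. So for almost every $c$, the left side of (14) is at least $r$ for all large $X$ and all $|n|\le r$. Fix such a $c$.

Any large $x$ can be written as $(Xe^n)^c$ with $|n|\le r$. Expand the left side of (14) as a sum over pairs $(p,q)$. Each pair contributes $O(\eta_0^{-1}X^{-2}\log^2X)$.

If a pair contributes a positive amount, then for some $y\in J$ both $y-\log(p/X)$ and $\ell_{c,n}(y)-\log(q/X)$ lie in $(0,\eta_0)$. This implies $e^{-c\eta_0}x<p^c+q^c<x$.

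Put $\omega=x^{1-\theta/c}$. We have shown that there are
$$\gg X^{2-\theta}(\log X)^{-2}\asymp\omega\,x^{2/c-1}(\log x)^{-2}\tag{15}$$
pairs of primes with
$$x-\omega<p^c+q^c<x,\qquad p^c/x=\tfrac13+O(r).\tag{16}$$
Apply this at the points $x+j\omega$, for integers $0\le j<\eta/\omega$. The resulting windows are disjoint and lie in $(x-\eta,x+\eta)$. This proves (i).

### Part (ii)

Take $x=N+1$. Since $\omega<1$, every pair in (16) has
$$\lfloor p^c\rfloor+\lfloor q^c\rfloor\in\{N-1,N\}.$$
We show that the value $N-1$ is rare.

Suppose it occurs, and put $j=\lfloor p^c\rfloor+1$, so that $x-j=\lfloor q^c\rfloor+1$. The integer $j$ determines $(p,q)$ and lies in $[x/4,x/2]$. The positive numbers $j-p^c$ and $x-j-q^c$ have sum less than $\omega$. Put $b=1/c$ and $M=X^{\theta-1}$. By the mean value theorem, both $j^b$ and $(x-j)^b$ are within $O(1/M)$ of an integer.

Majorise these two conditions by Fejér kernels. The number of such $j$ is then
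$$\ll\frac x{M^2}+\max_{\substack{|k|,|l|\le M\\(k,l)\ne(0,0)}}\Big|\sum_{x/4\le j\le x/2}e\big(kj^b+l(x-j)^b\big)\Big|.$$
The second derivative of the phase is $b(b-1)j^{b-2}v(j)$, where
$$v(j)=k+l(x/j-1)^{b-2}.$$
If $l=0$, then $|v|\ge1$. Otherwise $v$ is monotone with $|v'|\gg1/x$. In both cases $|v(j)|<x^{-1/4}$ for only $O(x^{3/4})$ values of $j$.

Split the remaining range into $O(\log x)$ intervals according to the dyadic size of $|v|$. By (V), each contributes
$$\ll M^{1/2}x^{b/2}+x^{9/8-b/2}\ll x^{2/3}.$$
The number of pairs giving $N-1$ is therefore
$$\ll xM^{-2}+x^{3/4}\ll X^{2-\theta-(\theta-c)}+X^{3c/4}.$$
Since $c<\theta$, this is smaller than (15) by a power of $X$. So for all large $N$, some pair satisfies $\lfloor p^c\rfloor+\lfloor q^c\rfloor=N$. ∎
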